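\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Isom}[1]{\mathrm{Is}(#1)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Bounded rank and large injectivity radius in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

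\begin{document}

\begin{abstract}
We construct a convex cocompact real hyperbolic manifold with a tower of finite covers whose fundamental groups have bounded rank, and whose injectivity radius tends to infinity on all but a vanishing proportion of the convex core. In a suitable Gromov hyperbolic group three generators suffice for such a tower, and this is optimal. We also find a finitely generated subgroup of a convex cocompact group which has the same limit set, although its random conjugates converge to the trivial subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a countable group. A subgroup $H\le\Lambda$ is \emph{confined} if some finite subset of $\Lambda\setminus\{e\}$ meets all of its conjugates. Suppose that $\Lambda$ is a torsion-free convex cocompact group of isometries of the real hyperbolic space $\HH^d$, and that $H$ has the same limit set as $\Lambda$. Then $H$ is confined exactly when the injectivity radius of $H\backslash\HH^d$ is bounded on the convex core.

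For subgroups of finite index there is a statistical counterpart of this notion. Let $\fix_H(\gamma)$ be the proportion of the points of $\Lambda/H$ fixed by an element $\gamma\in\Lambda$. A descending sequence of finite index subgroups $H_i$ is a \emph{Farber chain} if
\begin{equation}
\lim_{i\to\infty}\fix_{H_i}(\gamma)=0\qquad\forall\gamma\in\Lambda\setminus\{e\}.
\end{equation}
Equivalently, the associated invariant random subgroups converge to the trivial one. Geometrically this is Benjamini--Schramm convergence to the universal cover \cite{7s}.

The \emph{rank} of a group is the least size of a generating set. In negative curvature small rank forces short loops: a group of rank $k$ acting on a Gromov hyperbolic space is free as soon as its minimal displacement is large in terms of $k$ and of the hyperbolicity constant \cite{Gro,KW,Arz,AD}. In dimension three short loops are expected everywhere. McMullen conjectured that the rank of the fundamental group bounds the radius of any ball embedded in the convex core of a hyperbolic $3$-manifold. See \cite{Bow} for a bound in terms of the topology, and \cite{BS} for a proof of the conjecture under a lower bound on the injectivity radius.

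We show that in high dimensions the short loops forced by bounded rank can occupy a negligible part of the manifold.

\begin{theorem}\label{thm:main}
There are $d,k\in\mathbb{N}$ and a non-elementary torsion-free convex cocompact subgroup $\Lambda\le\Isom{\HH^d}$ admitting a Farber chain of subgroups of rank at most $k$.
\end{theorem}

In terms of manifolds the theorem reads as follows.

\begin{cor}\label{cor:main}
There is a convex cocompact hyperbolic manifold $M$ with a tower of finite covers $M_i$ such that the groups $\pi_1(M_i)$ have bounded rank and the convex cores $C_i\subset M_i$ satisfy
\begin{equation}
\lim_{i\to\infty}\frac{\mathrm{vol}\{x\in C_i \,:\, \mathrm{inj}_{M_i}(x)\le\rho\}}{\mathrm{vol}(C_i)}=0\qquad\forall\rho>0.
\end{equation}
\end{cor}

The standard towers of bounded rank in negative curvature are the cyclic covers of fibered manifolds, and more generally the covers lying below a finitely generated normal subgroup such as a Rips kernel \cite{Rips}. The subgroups in such a tower contain a fixed infinite normal subgroup, so they are uniformly confined. Higher rank is different. Farber sequences of bounded rank are provided by the principal congruence subgroups of $\mathrm{SL}_3(\ZZ)$ \cite{SV} and by Fujiwara's recent covers of a product of two surfaces \cite{Fuj}. In the latter example the injectivity radius tends to infinity at \emph{every} point. The freeness theorem quoted above rules this out in negative curvature, so the exceptional set in Corollary \ref{cor:main} cannot be removed.

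\subsection*{Three generators}
For Gromov hyperbolic groups we determine the least possible rank.

\begin{theorem}\label{thm:three}
There is a non-elementary torsion-free hyperbolic group, given by a finite $C'(1/6)$ presentation, admitting a Farber chain of the form $H_i=\langle Y_1,Y_2,h_i\rangle$.
\end{theorem}

Two generators never suffice. By a theorem of Delzant \cite{Del}, a torsion-free hyperbolic group has finitely many conjugacy classes of non-free subgroups of rank two. So if the group is non-elementary then its two-generated subgroups of finite index have bounded index.

\subsection*{Limit sets and stationary random subgroups}
Fraczyk and Gelander \cite{FG} used random conjugates to prove that discrete subgroups of infinite covolume in higher rank simple Lie groups are not confined. In rank one Gekhtman and Levit \cite{GL} reached the same conclusion for subgroups of small critical exponent. They also proved that non-trivial discrete stationary random subgroups have full limit sets. One may ask whether, conversely, a \emph{finitely generated} subgroup with full limit set has to be confined, so that its random conjugates give rise to a non-trivial stationary random subgroup. This holds in $\Isom{\HH^3}$ by \cite{Bow} and the tameness theorem. It fails in general.

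\begin{theorem}\label{thm:random}
The group $\Lambda$ of Theorem \ref{thm:main} has a finitely generated subgroup $K$ with the same limit set as $\Lambda$ such that
\begin{equation}
\mu^{*n}*\mathrm{D}_K\xrightarrow{n\to\infty}\mathrm{D}_{\{e\}}
\end{equation}
for every probability measure $\mu$ whose support generates $\Lambda$. In particular the injectivity radius of $K\backslash\HH^d$ is unbounded on its convex core.
\end{theorem}

Here $\Lambda$ acts by conjugation on its Chabauty space of subgroups, and the convergence is in the weak-$*$ topology.

\begin{remark}
Our manifolds have infinite volume and large, unspecified dimension. The large embedded balls are centered in the convex core but are not contained in it. We do not settle the corresponding problem for closed hyperbolic manifolds.
\end{remark}

\subsection*{On our methods}
We apply the Rips construction \cite{Rips} twice to obtain finitely generated subgroups $K\lhd N\lhd\Lambda$, where $\Lambda/N=\ZZ$ and $N/K$ is a direct product $Q\times B$. A cyclic cover of degree $m$ is divided into $m$ \emph{levels}. We kill the preimage of $Q$ on one level only. The resulting group is still a small cancellation group, so it is residually finite by the theorems of Wise and Agol \cite{Wise04,Agol}. Hence it has a finite quotient $G$ which detects all short loops on most levels. Relations imposed at selected heights of a cyclic cover appear in a different context in \cite{Lea}.

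The regular cover determined by $G$ has large rank. We twist it by an action of $Q$ which commutes with a free action of $G$. Finite index can then be verified on the special level, while the Farber property comes from the other levels. This twisting is modeled on Mihailova's fiber products \cite{Mih}, which also underlie \cite{Fuj}.

A fiber product over $G$ has small rank if $G$ has a presentation with few relators, and we have no control over $G$. However, its group \emph{algebra} over a suitable finite field always has a short presentation. To use this we take $Q$ to be a Steinberg group over a non-commutative group ring.

\subsection*{Organization of the paper}
The algebraic input is collected in \S\ref{sec:steinberg}. The group $\Lambda$ is introduced in \S\ref{sec:rips}, subject to three conditions on its presentation. In \S\ref{sec:farber} we derive the Farber chain from these conditions. Two presentations satisfying them are constructed in \S\ref{sec:kleinian} and \S\ref{sec:three}. The first one gives the results on real hyperbolic space, and the second one gives Theorem \ref{thm:three}.

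\subsection*{Notations}
\begin{itemize}
\item Commutators are $[g,h]=ghg^{-1}h^{-1}$.
\item $|w|$ is the length of a word, and $|\gamma|$ is the word length of a group element.
\item Rings are associative and unital. Ideals are two-sided unless stated otherwise.
\item $\mathrm{D}_x$ is the Dirac mass at $x$.
\end{itemize}

\section{Steinberg groups and finite rings}\label{sec:steinberg}

Let $\Gamma$ be a finitely presented group with generators $b_1,\ldots,b_r$. Denote
\begin{equation}
R=\ZZ[\Gamma]\qquad\text{and}\qquad n=4r+8.
\end{equation}

\subsection*{Ideals with few generators}

\begin{lemma}\label{lem:ring}
Let $\Gamma\to G_l$ be homomorphisms to finite groups for $l=1,\ldots,i$. Let $p_1,\ldots,p_i$ be distinct primes with $p_l\equiv1\pmod{|G_l|}$. Then the kernel of the map $R\to\prod_l\FF_{p_l}[G_l]$ is generated as an ideal by $2r+4$ elements.
\end{lemma}

\begin{proof}
We have $R/(p_1\cdots p_i)=\prod_l\FF_{p_l}[\Gamma]$. It is therefore enough to fix $G=G_l$ and $p=p_l$ and to generate the kernel of $\FF_p[\Gamma]\to\FF_p[G]$ by $2r+3$ elements.

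The image $B$ of this map is the group algebra of a subgroup of $G$. By the theorems of Maschke and Brauer it is a product of matrix algebras over $\FF_p$. Realize $B$ as an algebra of block diagonal matrices of size $d\le|G|<p$. For $1\le s\le d$ let $d(s)$ be the size of the block containing the index $s$. Then $\dim B=\sum_s d(s)$.

Let $X\in B$ be diagonal with distinct entries. Let $Y\in B$ be a permutation matrix which is a full cycle on each block. Let $f$ be the characteristic polynomial of $X$. By interpolation there are polynomials $\varepsilon_s$ and $\psi$ such that $\varepsilon_s(X)$ is the $s$-th diagonal matrix unit and $YXY^{-1}=\psi(X)$. The products $\varepsilon_s(X)Y^k$ run over all matrix units of $B$, so $X$ and $Y$ generate $B$. They satisfy
\begin{equation}\label{eq:three relations}
f(X)=0,\qquad YX=\psi(X)Y,\qquad\sum_s\varepsilon_s(X)\,(Y^{d(s)}-1)=0.
\end{equation}

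Consider any $\FF_p$-algebra generated by two elements $X,Y$ satisfying (\ref{eq:three relations}). By the first relation the $\varepsilon_s(X)$ are orthogonal idempotents spanning $\FF_p[X]$. By the second the algebra is spanned by the products $\varepsilon_s(X)Y^k$. By the third it suffices to take $0\le k<d(s)$. So its dimension is at most $\dim B$.

Lift $X$ and $Y$ to $\FF_p[\Gamma]$. Impose the three relations (\ref{eq:three relations}) on the lifts, as well as $2r$ relations valid in $B$ which express the elements $b_s^{\pm1}$ as polynomials in the lifts. The quotient has dimension at most $\dim B$ and surjects onto $B$. Hence it is equal to $B$.
\end{proof}

\subsection*{Steinberg groups}
The group $\St_n(R)$ has generators $x_{ij}(\alpha)$, where $1\le i\ne j\le n$ and $\alpha\in R$. Its relations are $x_{ij}(\alpha)x_{ij}(\beta)=x_{ij}(\alpha+\beta)$ and
\begin{equation}
[x_{ij}(\alpha),x_{kl}(\beta)]=\begin{cases}x_{il}(\alpha\beta)&\text{if $j=k$ and $i\ne l$},\\ e&\text{if $j\ne k$ and $i\ne l$}.\end{cases}
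\end{equation}
It maps to $\GL_n(R)$ by sending the generators to elementary matrices. Let $\Mon$ be the subgroup generated by the elements $w_{ij}(u)=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$, where $u$ is a unit. We rely on three known facts.
\begin{enumerate}
\item[(S1)] For $n\ge4$ the Steinberg group of a finitely presented ring is finitely presented \cite{KM}. This applies to $R=\ZZ[\Gamma]$.
\item[(S2)] For $n\ge5$ the Steinberg group of a finite ring is finite. Indeed the kernel of its map to $\GL_n$ is central by surjective stability for $K_2$ \cite{Den,Vas}, and a perfect group whose center has finite index is finite by Schur's theorem.
\item[(S3)] An element of $\Mon$ maps to a monomial matrix, and it conjugates the generators $x_{ij}(\alpha)$ in the same way as this matrix conjugates the elementary matrices \cite[\S9]{Mil}. The diagonal matrix with entries $u,u^{-1}$ in two given places and $1$ elsewhere is the image of an element of $\Mon$.
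\end{enumerate}

Given an ideal $J\subset R$ denote
\begin{equation}
P_J=\big\langle\, x_{ij}(R)\ \ (j\ne1),\quad x_{i1}(J)\ \ (i\ne 1)\,\big\rangle\le\St_n(R).
\end{equation}
This subgroup fixes the column vector $\mathbf{e}=(1,0,\ldots,0)^{T}$ modulo $J$. The next lemma adapts a classical argument about relative elementary subgroups, compare \cite{Tits}.

\begin{lemma}\label{lem:finite index}
If $R/J$ is finite then $P_J$ has finite index in $\St_n(R)$.
\end{lemma}

\begin{proof}
Let $Z$ be the subgroup generated by the elements
\[
z_{ij}(a,\alpha)=x_{ji}(\alpha)x_{ij}(a)x_{ji}(-\alpha)\qquad(a\in J,\ \alpha\in R,\ i\neq j).
\]
We show that $Z$ is normal and is contained in $P_J$. This suffices by (S2), since it follows that $\St_n(R)/Z=\St_n(R/J)$.

Fix $i\ne j$ and put $T=\langle x_{ij}(R),x_{ji}(R)\rangle$. For $k\notin\{i,j\}$ and $I\in\{J,R\}$ the group $T$ normalizes the two abelian groups
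\[
C_k(I)=x_{ik}(I)x_{jk}(I)\qquad\text{and}\qquad C^k(I)=x_{ki}(I)x_{kj}(I).
\]
Let $z=gx_{ij}(a)g^{-1}$ with $g\in T$ and $a\in J$. Since $x_{ij}(a)=[x_{ik}(1),x_{kj}(a)]$ we have
\begin{equation}\label{eq:z}
z\in[C_k(R),C^k(J)].
\end{equation}

Conjugation by $x_{jk}(\beta)$ takes $x_{ki}(a)$ to $x_{ji}(\beta a)x_{ki}(a)$. A further conjugation by $x_{ik}(\alpha)$ takes this element into $x_{jk}(J)x_{ji}(J)z_{ki}(a,\alpha)\subset Z$. The same holds with $i$ and $j$ exchanged. Hence $[C_k(R),C^k(J)]\le Z$, and by (\ref{eq:z}) all $T$-conjugates of $z_{ij}(a,\alpha)$ lie in $Z$.

A generator $x$ of $\St_n(R)$ with a pair of indices other than $\{i,j\}$ either commutes with $T$ or lies in some $C_k(R)$ or $C^k(R)$. In the latter case $[x,z]=g[g^{-1}xg,x_{ij}(a)]g^{-1}$ lies in $C_k(J)$ or $C^k(J)$ respectively. We conclude that $Z$ is normal.

The group $P_J$ contains every $x_{kl}(J)$. If $i\ne1$ then it contains $x_{ji}(R)$ and hence $z_{ij}(a,\alpha)$. If $i=1$ then $k\ne1$ in (\ref{eq:z}), so that $P_J$ contains both $C_k(R)$ and $C^k(J)$. Therefore $Z\le P_J$.
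\end{proof}

\subsection*{Encoding an ideal in one element}
From now on we fix the following data.
\begin{itemize}
\item A finitely presented quotient $Q$ of $\St_n(R)$ through which the map to $\GL_n(R)$ factors.
\item Elements $\delta_1,\ldots,\delta_r\in\Mon$ such that the matrix of $\delta_s$ is diagonal with first entry $b_s$.
\end{itemize}
Elements and subgroups of $\St_n(R)$ keep their names in $Q$. Denote
\begin{equation}
P=\langle x_{ij}(1)\,:\,j\ne1\rangle\le Q.
\end{equation}

\begin{prop}\label{prop:encode}
Let $J\subset R$ be an ideal generated by $2r+4$ elements. There is an element $u\in P_J$ with the following property. If $S\lhd S'\le Q$ satisfy
\begin{equation}
P\le S,\qquad uPu^{-1}\le S'\qquad\text{and}\qquad\delta_1,\ldots,\delta_r\in S'
\end{equation}
then $P_J\le S$.
\end{prop}

\begin{proof}
Consider the $4r+4$ pairs $(c,\alpha)$ in which either $c=1$ and $\alpha$ is one of the generators of $J$, or $c=2$ and $\alpha$ is one of the elements $b_s^{\pm1}$. Assign to them distinct indices $i(c,\alpha)\in\{3,\ldots,n\}$. Let $u\in P_J$ be the product of the commuting elements $x_{i(c,\alpha),c}(\alpha)$.

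Take one such pair, write $i=i(c,\alpha)$ and choose $k,l\ge3$ with $i,k,l$ distinct. The element $x_{ki}(1)$ commutes with all the other factors of $u$. Therefore
\[
x_{kc}(\alpha)=[x_{ki}(1),u]\in S'\qquad\text{and}\qquad x_{lc}(\alpha)=[x_{lk}(1),x_{kc}(\alpha)]\in S.
\]

Let $R_0$ be the set of those $\alpha\in R$ for which $x_{ij}(\alpha)\in S$ for all distinct $i,j\ge2$. Taking commutators with $P$ shows that it is enough to check one such pair $(i,j)$. The set $R_0$ is a subring containing every $b_s^{\pm1}$, so $R_0=R$. As $x_{1j}(\alpha)=[x_{1k}(1),x_{kj}(\alpha)]$, we get $x_{ij}(R)\le S$ whenever $j\ne1$.

Let $J_0$ be the set of those $\alpha\in R$ for which $x_{i1}(\alpha)\in S$ for all $i\ge2$. Again it is enough to check one index $i$. By the above $J_0$ is a left ideal containing the generators of $J$. By (S3) conjugation by $\delta_s^{\pm1}$ takes $x_{21}(\alpha)$ to $x_{21}(\beta\alpha b_s^{\mp1})$ for some unit $\beta$. So $J_0$ is a right ideal as well, and $J\subset J_0$.
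\end{proof}

\section{A two-step Rips construction}\label{sec:rips}

We keep the data $\Gamma,Q,\delta_s$ of \S\ref{sec:steinberg}.

\subsection*{Heads and tails}

\begin{defn}\label{def:tailed}
A finite presentation is \emph{tailed} if each relator is a cyclically reduced word $UW$, with a possibly empty \emph{head} $U$ and a non-empty \emph{tail} $W$, such that
\begin{itemize}
\item $|U|\le|W|/100$, and
\item every subword of $W$ of length at least $|W|/100$ occurs exactly once in the collection of all heads, tails and their inverses.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:tailed}
A tailed presentation satisfies $C'(1/6)$ and defines a torsion-free residually finite hyperbolic group. Every non-empty reduced word representing the identity contains more than half of a cyclic conjugate of a relator or of its inverse.
\end{lemma}

\begin{proof}
Suppose that a word $V$ is read at two different positions of the cyclic relators and their inverses, one of them in $UW$. Cut $V$ wherever one of the two occurrences passes between a head and a tail, or from the end of a tail to its beginning. This gives at most five segments. Each segment either lies in $U$ or is a subword of $W$ having a second occurrence. So $|V|\le|W|/20$. This proves $C'(1/6)$ and shows that no relator is a proper power.

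The last assertion is Greendlinger's lemma, and torsion-freeness and hyperbolicity are classical \cite[Chapter V]{LS}, \cite{Gro}. Finitely presented $C'(1/6)$ groups act properly and cocompactly on $\mathrm{CAT}(0)$ cube complexes \cite{Wise04}. They are therefore virtually special, and in particular residually finite \cite{Agol}.
\end{proof}

\subsection*{Admissible presentations}
Fix a finite presentation $Q=\langle\cQ\mid\mathcal{S}\rangle$ with non-empty reduced relators. Let $\cA\ne\emptyset$ and $\cB\supset\{b_1,\ldots,b_r\}$ be two further finite alphabets. We consider presentations $\cP$ with generating set $\{t\}\sqcup\cA\sqcup\cB\sqcup\cQ$ and with relators of three types. Here $a\in\cA$, $b\in\cB$, $q\in\cQ$, $s\in\mathcal{S}$ and $\epsilon=\pm1$ take all possible values, and each relator has its own tail $W$.
\begin{enumerate}
\item[(I)] $x^\epsilon ax^{-\epsilon}W$ for $x\in\cB\cup\cQ$, as well as $sW$ and $[b,q]W$. The tails are words in $\cA$.
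\item[(II)] $t^\epsilon xt^{-\epsilon}W$ for $x\in\cA\cup\cB$, as well as $q^{-1}t^\epsilon qt^{-\epsilon}W$. The tails are words in $\cB$.
\item[(III)] Finitely many additional relators not involving the letter $t$.
\end{enumerate}
Let $\Lambda$ be the group defined by $\cP$. Let $\chi:\Lambda\to\ZZ$ be the exponent sum of $t$.

For each $m\ge3$ we derive another presentation. Take a letter $x^{(j)}$ for every generator $x$ of $\cP$ and every \emph{level} $j\in\ZZ/m$. The \emph{lift} $w^{(j)}$ of a word $w$ is obtained by reading $w$ from left to right, starting on level $j$. On level $i$ the letter $t$ is replaced by $t^{(i)}$ and moves us to level $i+1$. The letter $t^{-1}$ is replaced by $(t^{(i-1)})^{-1}$ and moves us to level $i-1$. Any other letter $x^{\pm1}$ is replaced by $(x^{(i)})^{\pm1}$.

Take the lifts of all relators of $\cP$ to all levels. Erase the letters $x^{(0)}$ with $x\in\cA\cup\cQ$ from the generators and from the relators. Then freely reduce the relators and discard the empty ones. Call the resulting presentation $\cP_m$, and let $\Lambda_m$ be its group.

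\begin{defn}\label{def:admissible}
The presentation $\cP$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Erasing the letters of $\cA\cup\cB$ from a relator of type (III) gives a word which is trivial in $Q$.
\item[(A2)] Erasing the letters of $\cA\cup\cQ$ from the relators of type (III) gives a presentation of $\Gamma$ on the generating set $\cB$, in which the letters $b_1,\ldots,b_r$ represent the given generators.
\item[(A3)] The presentations $\cP$ and $\cP_m$ for all $m\ge3$ are tailed.
\end{enumerate}
\end{defn}

\emph{Until the end of \S\ref{sec:farber} we assume that $\cP$ is admissible.} By (A1) there is a homomorphism $\pi:\Lambda\to Q$ which is the identity on $\cQ$ and kills the other generators. Consider the subgroups of $\Lambda$ given by
\begin{equation}
K=\langle\cA\rangle,\qquad L=\langle\cA\cup\cQ\rangle\qquad\text{and}\qquad N=\langle\cA\cup\cB\cup\cQ\rangle.
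\end{equation}

\begin{lemma}\label{lem:structure}
We have $N=\ker\chi$. The subgroups $K$ and $L$ are normal in $N$, and $N=L\langle b_1,\ldots,b_r\rangle$. The map $\pi$ induces an isomorphism $L/K\cong Q$. The subgroup $K$ is non-trivial.
\end{lemma}

\begin{proof}
The relators (II) show that $N$ is normal in $\Lambda$, so $N=\ker\chi$. The relators (I) show that $K\lhd N$, that $\cB$ centralizes $L/K$, and that $L/K$ is a quotient of $Q$. The map $\pi$ inverts this last quotient map. By (A2) the group $N/L$ is generated by $b_1,\ldots,b_r$. A single letter is non-trivial in $\Lambda$ by Lemma \ref{lem:tailed}.
\end{proof}

The group $\Lambda$ is torsion-free and hyperbolic. It is non-elementary because it surjects onto $\ZZ$ with non-trivial kernel.

\subsection*{The level cocycle}
Every lift of a relator of $\cP$ is trivial in $\Lambda_m$, where the erased letters stand for the identity. So we may define $\sigma_m:\ZZ/m\times\Lambda\to\Lambda_m$ by $\sigma_m(j,\gamma)=w^{(j)}$, for any word $w$ representing $\gamma$. It satisfies
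\begin{equation}\label{eq:cocycle}
\sigma_m(j,\gamma\gamma')=\sigma_m(j,\gamma)\,\sigma_m(j+\chi(\gamma),\gamma')\qquad\text{and}\qquad\sigma_m(0,L)=\{e\}.
\end{equation}
By (A2) the assignment $b_s\mapsto\sigma_m(0,b_s)$ extends to a homomorphism $\Gamma\to\Lambda_m$.

\begin{lemma}\label{lem:far}
Let $\gamma\in\Lambda\setminus\{e\}$. If the distance from $j$ to $0$ in $\ZZ/m$ exceeds $|\gamma|+1$ then $\sigma_m(j,\gamma)\ne e$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest word representing $\gamma$. Its lift $w^{(j)}$ is reduced and has no letters on the levels $-1,0,1$. If it is trivial in $\Lambda_m$ then it contains more than half of a relator of $\cP_m$, up to inversion and cyclic conjugation. A relator affected by the erasure only involves the levels $-1,0,1$. So the relator in question is an unmodified lift. Then $w$ contains more than half of a relator of $\cP$ and can be shortened, a contradiction.
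\end{proof}

\section{Finite actions and Farber chains}\label{sec:farber}

Choose $d_s\in L$ with $\pi(d_s)=\delta_s$ and put $y_s=d_sb_s$. Consider the subgroup
\begin{equation}
E=\big\langle L\cap\pi^{-1}(P),\ y_1,\ldots,y_r\big\rangle\le N.
\end{equation}
It contains $K$. It is finitely generated, since $K$ and $P$ are. The goal of this section is the following statement.

\begin{theorem}\label{thm:chain}
There are elements $h_i\in\Lambda$ such that the subgroups $H_i=\langle E,h_i\rangle$ form a Farber chain.
\end{theorem}

\subsection*{Twisted linear actions}
Fix $m\ge3$. As $\Lambda_m$ is residually finite, it has a finite quotient $G_m$ in which all the non-trivial elements of the form $\sigma_m(j,\gamma)$ with $|\gamma|\le m$ survive. Let $\bar\sigma_m$ be the image of $\sigma_m$ in $G_m$. Choose primes $p_m\equiv1\pmod{|G_m|}$, distinct for distinct $m$. The map $\Gamma\to\Lambda_m\to G_m$ induces a ring homomorphism $R\to\FF_{p_m}[G_m]$. Call its kernel $J_m$.

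Let $V_m=\FF_{p_m}[G_m]^n$ be the module of column vectors. The group $Q$ acts on it by matrices on the left. The group $G_m$ acts on it by scalars on the right. These two actions commute. It follows from (\ref{eq:cocycle}) that the formula
\begin{equation}\label{eq:action}
\gamma\cdot(j,v)=\Big(j-\chi(\gamma),\ \ \pi(\gamma)\,v\,\bar\sigma_m\big(j-\chi(\gamma),\gamma\big)^{-1}\Big)
\end{equation}
defines an action of $\Lambda$ on the finite set $\ZZ/m\times V_m$. Let $\Sigma_m\le\Lambda$ be the stabilizer of the point $(0,\mathbf{e})$. Denote $N_0=\ker\chi\cap\ker\pi$.

\begin{lemma}\label{lem:stabilizer}
The subgroup $\Sigma_m$ contains $E$ and $L\cap\pi^{-1}(P_{J_m})$. If $H\le\Sigma_m$ has finite index and $\gamma\in N_0\setminus\{e\}$ has $|\gamma|\le m$ then
\begin{equation}
\fix_H(\gamma)\le\frac{2|\gamma|+3}{m}.
\end{equation}
\end{lemma}

\begin{proof}
An element $g\in L$ takes $(0,\mathbf{e})$ to $(0,\pi(g)\mathbf{e})$. The group $P_{J_m}$ fixes $\mathbf{e}\in V_m$ and contains $P$. The element $y_s$ takes $(0,\mathbf{e})$ to $(0,\delta_s\mathbf{e}\,b_s^{-1})=(0,\mathbf{e})$. This proves the first assertion.

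Every point $(j,v)$ in the orbit of $(0,\mathbf{e})$ has $v=A\mathbf{e}g$ for an invertible matrix $A$ and some $g\in G_m$. Such a vector has trivial stabilizer in $G_m$. So if $\gamma\in N_0$ fixes $(j,v)$ then $\bar\sigma_m(j,\gamma)=e$. By the choice of $G_m$ and Lemma \ref{lem:far}, this happens for at most $2|\gamma|+3$ levels $j$. The equivariant surjection $\Lambda/H\to\Lambda/\Sigma_m\to\ZZ/m$ has fibers of equal size, and the estimate follows.
\end{proof}

\subsection*{From a normal subgroup to the whole group}

\begin{lemma}\label{lem:normal}
Let $H_i\le\Lambda$ be subgroups of finite index. If $\fix_{H_i}(\gamma)\to0$ for all $\gamma\in N_0\setminus\{e\}$ then the same is true for all $\gamma\in\Lambda\setminus\{e\}$.
\end{lemma}

\begin{proof}
The normal subgroup $N_0$ contains $K$. It is therefore non-trivial and hence non-elementary. The centralizer of an element $\gamma\ne e$ is cyclic. So $\gamma$ has infinitely many distinct $N_0$-conjugates $\gamma_1,\gamma_2,\ldots$. A point fixed by both $\gamma_k$ and $\gamma_l$ with $k\neq l$ is fixed by $\gamma_k^{-1}\gamma_l\in N_0\setminus\{e\}$. For every $s\in\mathbb{N}$ inclusion-exclusion gives
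\[
s\cdot\fix_{H_i}(\gamma)\le1+\sum_{1\le k<l\le s}\fix_{H_i}(\gamma_k^{-1}\gamma_l).
\]
Thus $\limsup_i\fix_{H_i}(\gamma)\le1/s$ for all $s$.
\end{proof}

\subsection*{Construction of the chain}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We index the chain by $i\ge3$. By Lemma \ref{lem:ring} the finite index ideal $I_i=J_3\cap\cdots\cap J_i$ has $2r+4$ generators. Let $u_i\in P_{I_i}$ be the element given by Proposition \ref{prop:encode}, and lift it to $\tilde u_i\in L$. We construct by induction finite index subgroups $H_i=\langle E,h_i\rangle$ satisfying
\begin{equation}\label{eq:induction}
L\cap\pi^{-1}(P_{I_i})\le H_i\le\Sigma_i\cap H_{i-1},
\end{equation}
where $H_2=\Lambda$.

Choose $\tau_i\ge1$ such that $t^{\tau_i}$ lies in the finite index subgroup $\Sigma_i\cap H_{i-1}$. Set
\[
h_i=t^{\tau_i}\,\tilde u_i.
\]
Both $E$ and $\tilde u_i$ are contained in $\Sigma_i$ by Lemma \ref{lem:stabilizer}. They are contained in $H_{i-1}$ by induction, as the ideals $I_i$ decrease. This gives the second inclusion in (\ref{eq:induction}).

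Put $S=\pi(H_i\cap L)$ and $S'=\pi(H_i\cap N)$. Since $L\lhd N$ we have $S\lhd S'$. Since $E\le H_i$ we have $P\le S$ and $\delta_s=\pi(y_s)\in S'$. Moreover $h_iEh_i^{-1}\le H_i\cap N$ and $\pi(h_i)=u_i$, so that $u_iPu_i^{-1}\le S'$. Proposition \ref{prop:encode} yields $P_{I_i}\le S$. As $H_i$ contains $K=L\cap\ker\pi$, the first inclusion in (\ref{eq:induction}) follows.

By Lemma \ref{lem:finite index} the subgroup $H_i\cap L$ has finite index in $L$. The elements $y_s$ generate $N$ modulo $L$, so $H_i\cap N$ has finite index in $N$. Lastly $\chi(h_i)\ne0$. Hence $H_i$ has finite index in $\Lambda$, and the induction is complete.

The chain is Farber by Lemmas \ref{lem:stabilizer} and \ref{lem:normal}.
\end{proof}

\section{Convex cocompact examples}\label{sec:kleinian}

We now choose the tails so that the following theorem applies.

\begin{theorem}[Desgroseilliers--Haglund {\cite[Theorem 1.7]{DH}}]\label{thm:DH}
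Let $X$ be a simply connected polygonal complex whose polygons are octagons and whose vertex links have girth at least four. Every discrete cocompact group of automorphisms of $X$ has a faithful convex cocompact representation in $\Isom{\HH^d}$ for some $d$.
\end{theorem}

The use of positive tails without repeated two-letter subwords, and the subdivision of relators by diagonals, go back to Wise \cite{Wise98}. Ray \cite{Ray} recently combined such a subdivision with Theorem \ref{thm:DH} for a different group.

\subsection*{Positive tails}
Let $\Gamma$ be the free group of rank $r=300$. Take $Q=\St_n(R)$, which is finitely presented by (S1). Take $\delta_s\in\Mon$ with matrix $\mathrm{diag}(b_s,b_s^{-1},1,\ldots,1)$.

\begin{prop}\label{prop:positive}
There is an admissible presentation whose tails are positive words, such that no two-letter word occurs twice among the tails, and such that every relator $UW$ satisfies $|W|-11|U|-20\in\{0,6,12,\ldots\}$.
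\end{prop}

\begin{proof}
For a head $U$ prescribe the least length $|W|\ge\max\{400,100|U|\}$ satisfying the last condition. These lengths are bounded by a constant $\lambda$ which depends only on the presentation of $Q$. A head of length one gets a tail of length $403$.

Given an ordered alphabet $x_1,\ldots,x_\nu$ consider the words
\[
\Theta_s=x_sx_1\,x_sx_2\cdots x_sx_{s-1}\qquad(2\le s\le\nu).
\]
No two-letter word occurs twice among them. If $\nu$ is large then they contain at least $\nu^2/(4\lambda)$ disjoint subwords of length $\lambda$, none of which meets the first $\lambda$ letters of any $\Theta_s$.

Take $|\cA|=\kappa^3$ and $\cB=\{b_1,\ldots,b_{\kappa^2}\}$ for a large integer $\kappa$. The relators of type (III) are $b_s^{-1}W_s$ for $r<s\le\kappa^2$, where $W_s$ consists of the first $403$ letters of the word $\Theta_{s-1}$ in the alphabet $\cB$. They express each $b_s$ with $s>r$ in terms of earlier letters. So (A1) and (A2) hold.

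There are $O(\kappa^5)$ relators of type (I) and $O(\kappa^3)$ relators of type (II). At least $\kappa^6/(4\lambda)$ subwords are available in the alphabet $\cA$, and at least $\kappa^4/(4\lambda)$ in the alphabet $\cB$. For large $\kappa$ we may therefore take all tails to be disjoint subwords of the $\Theta_s$ with the prescribed lengths.

It remains to verify (A3). All relators of $\cP$ are cyclically reduced. A subword of a tail $W$ of length at least $|W|/100$ has at least four letters. It occurs only once among the tails, and it does not occur in their inverses. It does not occur in a head or its inverse, since a head has at most three letters from $\cA\cup\cB$.

In passing to $\cP_m$, the relators of type (I) on level $0$ disappear. The tails of the other lifted relators are unaffected, and tails on different levels use disjoint alphabets. Some heads of type (II) become shorter, but none of them begins or ends with a lifted letter of $\cB$. So the relators remain cyclically reduced, and the same argument applies.
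\end{proof}

\subsection*{Subdivision into octagons}

\begin{lemma}\label{lem:octagons}
The complex of the presentation in Proposition \ref{prop:positive} can be subdivided into octagons, without adding vertices, so that its link has girth at least four.
\end{lemma}

\begin{proof}
Consider the polygon of a relator $UW$ with $|U|=h\ge1$. Call the $h+1$ corners on the path $U$, including its endpoints, \emph{head corners}. Call the other corners \emph{tail corners}. Draw two diagonals from each head corner to the tail, with no crossings. This creates two end regions, $h+1$ regions between diagonals issuing from the same corner, and $h$ regions containing an edge of the head. They are octagons provided that they contain $7$, $6$ and $5$ edges of the tail respectively. This accounts for $14+6(h+1)+5h=11h+20$ edges. For each further block of six edges draw one more diagonal from the first head corner.

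The link of the new complex is a subdivision of the old link. Every edge coming from a head corner is divided into at least three edges. The old link has no loops, since the relators are cyclically reduced. So an embedded cycle using a head corner has length at least four.

As the tails are positive, a tail corner joins the terminal germ of a generator to the initial germ of a generator. Hence the tail corners form a bipartite graph. It has no multiple edges, since no two-letter word is repeated. So its cycles also have length at least four.
\end{proof}

\subsection*{Proofs of the geometric statements}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be given by Proposition \ref{prop:positive}. It is convex cocompact in some $\Isom{\HH^d}$ by Lemma \ref{lem:octagons} and Theorem \ref{thm:DH}. Theorem \ref{thm:chain} provides a Farber chain of subgroups of rank at most $\mathrm{rank}(E)+1$.
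\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Replace $\HH^d$ by the span of the limit set of $\Lambda$. The convex hull $C$ of the limit set then has non-empty interior. Put $M=\Lambda\backslash\HH^d$ and $M_i=H_i\backslash\HH^d$, so that $C_i=H_i\backslash C$. Take a relatively compact Borel fundamental domain for $\Lambda$ in $C$. The set $F$ of the non-trivial elements which move some point of this domain by at most $2\rho$ is finite. The volume ratio in question is at most $\sum_{\gamma\in F}\fix_{H_i}(\gamma)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The group $K=\langle\cA\rangle$ is infinite and $K\lhd N\lhd\Lambda$. An infinite normal subgroup of a non-elementary discrete group has the same limit set as that group. So the limit sets of $K$ and $\Lambda$ coincide.

Suppose that $\gamma\ne e$ lies in $gKg^{-1}$. Then $\chi(\gamma)=0$ and $\sigma_m(0,g^{-1}\gamma g)=e$. By (\ref{eq:cocycle}) this element of $\Lambda_m$ is conjugate to $\sigma_m(-\chi(g),\gamma)$. Applying Lemma \ref{lem:far} with large $m$ gives
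\begin{equation}\label{eq:height}
|\chi(g)|\le|\gamma|+1.
\end{equation}
The measure $\chi_*\mu$ is not concentrated at zero. Therefore the probability that the corresponding random walk on $\ZZ$ lies in a given finite set at time $n$ tends to zero. By (\ref{eq:height}) we get $\mu^{*n}\{g:\gamma\in gKg^{-1}\}\to0$ for every $\gamma\ne e$, which is the required convergence. In particular $K$ is not confined in $\Lambda$.
\end{proof}

\section{Three generators}\label{sec:three}

In view of Theorem \ref{thm:chain}, it remains to find an admissible presentation for which $E$ has rank two. Here $r=2$ and $n=16$.

\subsection*{A sequence of words}
For $s\ge1$ put $k_s=2^s\cdot100$ and
\begin{equation}
v_s(x,y)=\prod_{k=k_s}^{2k_s-1}x\,y^{15(4k)}\,x^{-1}y^{-15(4k+1)}\,x\,y^{-15(4k+2)}\,x^{-1}y^{15(4k+3)}.
\end{equation}
These words have three properties.
\begin{enumerate}
\item[(V1)] Both exponent sums of $v_s$ vanish.
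\item[(V2)] The relation $y^{15}=e$ implies $v_s(x,y)=e$.
\item[(V3)] A subword of $v_s$ of length at least $|v_s|/100-2$ occurs exactly once among all the words $v_{s'}^{\pm1}$.
\end{enumerate}
The first two are clear. For the third, note that $|v_s|\ge240k_s^2$, while the powers of $y$ in $v_s$ have length less than $120k_s$. So the subword contains an entire power of $y$ together with the letters $x^{\pm1}$ on both sides of it. The absolute value of the exponent determines the position, and its sign determines the orientation.

\subsection*{The groups $\Gamma$ and $Q$}
Write $v_s(b)$ for $v_s(b_1,b_2)$, and similarly for other pairs. Define
\begin{equation}
\Gamma=\langle b_1,b_2\mid v_1(b),\ v_2(b),\ b_1v_3(b),\ b_2v_4(b)\rangle.
\end{equation}
This group is perfect by (V1). The commutator of $\mathrm{diag}(g,g^{-1},1)$ and $\mathrm{diag}(g',1,g'^{-1})$ is $\mathrm{diag}([g,g'],1,1)$. By (S3) every diagonal matrix with entries in $\Gamma$ is therefore the image of an element of $\Mon$. Choose $\delta_s\in\Mon$ whose matrix is the scalar matrix $b_s\cdot\mathrm{Id}$.

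Let $c_1=x_{12}(1)x_{56}(1)$. Let $c_2$ be a product of the elements $w_{ij}(1)^{\pm1}$ with $i,j\ge2$ whose matrix is that of the cycle $(2\ 3\ \cdots\ 16)$. Such a product exists because this permutation is even.

\begin{lemma}\label{lem:two}
The elements $c_1$ and $c_2$ generate $\langle x_{ij}(1):j\ne1\rangle$.
\end{lemma}

\begin{proof}
Both elements lie in this group. By (S3) we have $c_2c_1c_2^{-1}=x_{13}(1)x_{67}(1)$. The commutator of $c_1$ with this element is $x_{57}(1)$. Conjugating by powers of $c_2$ gives all the $x_{k,k+2}(1)$, with indices read cyclically in $\{2,\ldots,16\}$. Since $15$ is odd, their iterated commutators give $x_{ij}(1)$ for all distinct $i,j\ge2$. We then recover $x_{12}(1)$ from $c_1$, and its conjugates $x_{1j}(1)$.
\end{proof}

Put $\eta_s=c_s\delta_s$. Let $Q$ be the quotient of $\St_{16}(R)$ by the four relations
\begin{equation}\label{eq:four}
v_1(\eta)=e,\qquad v_2(\eta)=e,\qquad\eta_1v_3(\eta)=c_1,\qquad\eta_2v_4(\eta)=c_2.
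\end{equation}
These relations hold in $\GL_{16}(R)$. Indeed the scalar matrices commute with the integer matrices of $c_1$ and $c_2$, and the latter has order $15$. So the matrix of $v_s(\eta)$ is $v_s(b)\cdot\mathrm{Id}$ by (V2), and (\ref{eq:four}) reduces to the defining relations of $\Gamma$. Hence $Q,\delta_1,\delta_2$ are as required in \S\ref{sec:steinberg}.

\subsection*{The presentation}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Choose a finite presentation of $Q$ with distinct generators $q_1,q_2,q_3,q_4\in\cQ$ representing $\eta_1,\eta_2,c_1,c_2$. Let $\cA=\{a_1,a_2\}$ and $\cB=\{b_1,b_2\}$. Denote $Y_s=q_sb_s$ for $s=1,2$. The relators of type (III) are
\begin{equation}\label{eq:type three}
a_1^{-1}\cdot v_1(Y),\qquad a_2^{-1}\cdot v_2(Y),\qquad q_3^{-1}Y_1\cdot v_3(Y),\qquad q_4^{-1}Y_2\cdot v_4(Y),
\end{equation}
where the dot separates the head from the tail. As tails of types (I) and (II) take words $v_s(a)$ and $v_s(b)$ respectively. Use a different index $s\ge5$ for each relator, large enough for the tail to be at least one hundred times as long as the head.

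Condition (A1) is (\ref{eq:four}), and (A2) is the definition of $\Gamma$. We check (A3). All relators of $\cP$ are cyclically reduced, and each head has at most three letters from $\cA\cup\cB$. The substitution $(x,y)\mapsto(Y_1,Y_2)$ doubles lengths and causes no cancellation. Long subwords of the three kinds of tails are distinguished by their letters. So $\cP$ is tailed by (V3).

In $\cP_m$ the relators of types (I) and (II) behave as in the proof of Proposition \ref{prop:positive}. The relators (\ref{eq:type three}) are unaffected except on level $0$. There they become the four defining relators of $\Gamma$. These are cyclically reduced, with tails $v_1,\ldots,v_4$ in the letters $b_1^{(0)},b_2^{(0)}$. The other tails in these letters have indices $s\ge5$. So $\cP_m$ is tailed by (V3) as well, and $\cP$ is admissible.

We claim that $E=\langle Y_1,Y_2\rangle$. As $\pi(q_s)=c_s\delta_s$, the element $Y_s$ lies in the coset $(L\cap\pi^{-1}(P))\,y_s$. In particular $Y_s\in E$. Conversely, by (\ref{eq:type three}) the group $\langle Y_1,Y_2\rangle$ contains $a_1,a_2,q_3$ and $q_4$. By Lemmas \ref{lem:structure} and \ref{lem:two} these four elements generate $L\cap\pi^{-1}(P)$. Hence $\langle Y_1,Y_2\rangle$ contains $y_1$ and $y_2$ as well, and the claim follows.

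Theorem \ref{thm:chain} now gives the Farber chain $H_i=\langle Y_1,Y_2,h_i\rangle$.
\end{proof}

\end{document}
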